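\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Stationary shear flow of inelastic hard spheres]{Stationary solutions to the Boltzmann equation for inelastic hard spheres under uniform shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann equation for inelastic hard spheres in a uniform shear flow is shown to have an integrable stationary solution for every shear rate $a>0$, every restitution coefficient $e\in[0,1)$, and every dimension $d\ge2$. Each stationary solution other than the state of rest obeys Bagnold's law: its temperature is comparable to $a^2/(1-e)$. Its tail is of exponential order exactly one. It is also shown that no time-dependent solution cools down to the state of rest.
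\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A dilute granular gas is a system of hard spheres which lose kinetic energy when they collide. It comes to rest unless energy is supplied, for instance by shearing it. In the uniform shear flow with rate $a>0$, the mean velocity at $x\in\R^d$, $d\ge 2$, is $ax_2\mathbf{e}_1$, and the distribution $f=f(t,v)\ge0$ of the deviations $v$ from this mean does not depend on $x$. The Boltzmann equation then reduces to
\begin{subequations}\label{usf}
\begin{equation}\label{usf1}
\partial_t f-a v_2\,\partial_{v_1}f=Q(f)\,,\qquad (t,v)\in(0,\infty)\times\R^d\,,
\end{equation}
where the collision operator acts on a test function $\vartheta$ by
\begin{equation}\label{usf2}
\begin{split}
\langle Q(f),\vartheta\rangle&:=\frac12\iint\!\int_{\mathbb{S}^{d-1}}|u\cdot n|\,\chi_\vartheta\ \dd n\,f(\dd v)f(\dd w)\,,\\
\chi_\vartheta&:=\vartheta(v')+\vartheta(w')-\vartheta(v)-\vartheta(w)\,.
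\end{split}
\end{equation}
Here $u:=v-w$, the surface measure $\dd n$ is normalised by $\int|n_1|\,\dd n=1$, and the velocities after a collision are
\begin{equation}\label{usf3}
v':=v-\beta(u\cdot n)n\,,\qquad w':=w+\beta(u\cdot n)n\,,\qquad \beta:=\frac{1+e}{2}\,,
\end{equation}
\end{subequations}
$e\in[0,1)$ being the restitution coefficient.

The state in which shear heating balances collisional cooling is the reference state of granular rheology \cite{LSJC,SGD}. Its stresses should be proportional to $a^2$, a law which goes back to Bagnold \cite{Bag}, and formal kinetic theory predicts a temperature of order $a^2/(1-e)$ \cite{LSJC}. The mathematical theory is more advanced for other forcings. Without forcing, the gas cools down and there are self-similar solutions \cite{MM06}. With a heat bath, there are stationary solutions \cite{GPV}. In both constructions, the driving term supplies energy at an explicit positive rate, and this keeps solutions away from the Dirac mass $\delta_0$. Shear is different: the energy it supplies has no sign \emph{a priori}, and $\delta_0$ is itself a stationary solution to \eqref{usf}.

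The available results with shear are of three kinds. For models of Maxwell type, the collision frequency does not depend on the velocities and the second moments solve a closed system. Such models are studied in \cite{Cer} and, for small shear and weak inelasticity, in \cite{CCDL}; see \cite{JNV} for the elastic case. For \emph{elastic} hard potentials, there are results close to a Maxwellian, either with a thermostat and a small shear rate \cite{DL} or at high temperature \cite{Kep}. For inelastic hard spheres, the closest work is \cite{BGP}, where stationary solutions to \eqref{usf}, assumed to exist and to have all moments finite, are shown to decay at least exponentially in an integral sense. As far as we know, the existence of a stationary solution other than a Dirac mass has remained open for every $e<1$.

\bigskip

We solve this problem in the whole range of parameters. The method is taken from Lauren\c{c}ot's construction \cite{Lau} of stationary solutions to Smoluchowski's coagulation equation with source. In that work, the source is balanced by an artificial efflux, approximate stationary solutions are provided by a fixed point theorem in the spirit of \cite{EMRR,GPV}, and the efflux is removed with the help of global estimates on moments of fractional order, one of which is bounded from below. In our case the source is artificial as well and has to be removed, so the lower bound must come from the equation itself.

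We obtain it from the moment $\int|v_2|^mf(\dd v)$ with a small exponent $m>0$, which the shear does not change. A collision between a fast and a slow particle produces two fast ones, as in the cascade described in \cite{BM}, and this increases the moment even though energy is lost. Collisions can only decrease it through slow particles located in a wedge $\{|v_1|\le K|v_2|\}$. When the gas is cold, the shear sweeps such particles out of the wedge before they collide. We record this last effect with a small corrector, a device familiar from hypocoercivity \cite{Vil}.

\bigskip

Some notation is needed. Let $\cP$ be the set of probability measures on $\R^d$ with zero mean and finite third moment, and put
\begin{equation*}
M_k(f):=\int|v|^kf(\dd v)\,,\qquad P_{ij}(f):=\int v_iv_jf(\dd v)\,.
\end{equation*}
Thus $M_2(f)/d$ is the temperature and $P_{12}(f)$ is the shear stress. Let $\Phi_t(v):=v-tv_2\mathbf{e}_1$ be the shear flow and let $\cD\vartheta:=\partial_t(\vartheta\circ\Phi_t)|_{t=0}$, so that $\cD=-v_2\partial_{v_1}$. We denote by $\cV$ the space of continuous functions $\vartheta$ such that $\cD\vartheta$ exists and is continuous, and such that $\vartheta$ and $\cD\vartheta$ grow at most quadratically. For $f\in\cP$ and $\vartheta\in\cV$, we set
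\begin{equation*}
\cA(f,\vartheta):=a\int\cD\vartheta\ \dd f+\langle Q(f),\vartheta\rangle\,.
\end{equation*}

\begin{definition}\label{def1}
A stationary solution to \eqref{usf} is a measure $F\in\cP$ such that $\cA(F,\vartheta)=0$ for all $\vartheta\in\cV$. It is non-trivial if $F\ne\delta_0$. A solution to \eqref{usf} is a narrowly continuous map $f:[0,\infty)\to\cP$ such that $M_3(f)$ is locally bounded and
\begin{equation*}
\int\vartheta\ \dd f(t)=\int\vartheta\ \dd f(0)+\int_0^t\cA(f(s),\vartheta)\ \dd s\,,\qquad t\ge0\,,\quad\vartheta\in\cV\,.
\end{equation*}
\end{definition}

Our results read as follows.

\begin{theorem}\label{thm1}
Let $d\ge2$. There are constants $0<c<C$, depending only on $d$, such that the following statements hold for all $a>0$ and $e\in[0,1)$.
\begin{itemize}
\item[(a)] There is at least one non-trivial stationary solution to \eqref{usf}.
\item[(b)] Every non-trivial stationary solution $F$ to \eqref{usf} has a density with respect to the Lebesgue measure and satisfies
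\begin{gather}
\frac{c\,a^2}{1-e}\le M_2(F)\le\frac{C\,a^2}{1-e}\,,\qquad
\frac{c\,a^2}{\sqrt{1-e}}\le-P_{12}(F)\le\frac{C\,a^2}{\sqrt{1-e}}\,,\label{bagnold}\\
\int\exp\Big(\frac{c\sqrt{1-e}\,|v|}{a}\Big)F(\dd v)\le2\,,\qquad
\int\exp\Big(\frac{C|v|}{a}\Big)F(\dd v)=\infty\,.\label{tails}
\end{gather}
\item[(c)] If $f$ is a solution to \eqref{usf} and $f(0)\neq\delta_0$, then there is $t_0\ge0$ such that
\begin{equation*}
c\,a^2\le M_2(f(t))\le\frac{C\,a^2}{(1-e)^2}\,,\qquad t\ge t_0\,.
\end{equation*}
\end{itemize}
\end{theorem}

The finiteness of an exponential moment is the property found in \cite{BGP}. The second statement in \eqref{tails} shows that this order of decay is the exact one. We do not prove that the non-trivial stationary solution is unique, nor that it attracts other solutions. The bounds in (c), unlike \eqref{bagnold}, are not expected to be sharp as $e\to1$.

\begin{remark}\label{rem1}
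Let $\zeta\in C_c^\infty(\R^d)$ be equal to one near the origin. Then $\cD[\zeta(\cdot/R)]$ is uniformly bounded and tends to zero pointwise as $R\to\infty$. By dominated convergence, a weak formulation which holds for compactly supported $\vartheta\in\cV$ extends to test functions $\vartheta$ with $|\vartheta|+|\cD\vartheta|\le C(1+|v|^k)$, provided the moment of order $k+1$ is finite. Moreover, if $\varrho_\varepsilon$ is a mollifier, then $\cD(\varrho_\varepsilon*\vartheta)-\varrho_\varepsilon*\cD\vartheta=(\cD\varrho_\varepsilon)*\vartheta$ tends to zero locally uniformly, since $\cD\varrho_\varepsilon$ has zero integral and is bounded in $L^1$. Hence Definition~\ref{def1} covers all distributional solutions with the stated moments.
\end{remark}

The paper is arranged as follows. Section~\ref{sec2} contains the estimate on the moment of small order (Proposition~\ref{prop1}) and the proof of Theorem~\ref{thm1}~(b). In Section~\ref{sec3} we add a source and an efflux to \eqref{usf} and construct stationary solutions to the resulting equation. Both terms are removed in Section~\ref{sec4}, which proves Theorem~\ref{thm1}~(a). Theorem~\ref{thm1}~(c) is proved in Section~\ref{sec5}.

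The change of variables $(t,v)\mapsto(at,v/a)$ turns the shear rate into one, so \emph{we take $a=1$ from now on}. The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line.

\section{Properties of stationary solutions}\label{sec2}

\subsection{Collisions}

For $u\ne0$, we put $\hat u:=u/|u|$ and write $\Pb$ and $\E$ for probability and expectation with respect to $|\hat u\cdot n|\,\dd n$. By symmetry, $Q(f)=Q^+(f)-L_ff$, where
\begin{equation*}
\langle Q^+(f),\vartheta\rangle:=\iint|u|\,\E[\vartheta(v')]\,f(\dd v)f(\dd w)\,,\qquad L_f(v):=\int|v-w|f(\dd w)\,.
\end{equation*}
We abbreviate $I_k(f):=\iint|u|^kf(\dd v)f(\dd w)$. For $f\in\cP$, Jensen's inequality and the triangle inequality give
\begin{equation}\label{freq}
\max\Big\{|v|,\frac{M_1(f)}2\Big\}\le L_f(v)\le|v|+M_1(f)\,,\qquad I_k(f)\ge M_k(f)\,,\quad k\ge1\,.
\end{equation}
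With $\cE:=|v|^2+|w|^2$ and $\kappa:=\frac14\int|n_1|^3\dd n$, it follows from \eqref{usf3} that
\begin{equation}\label{loss}
\begin{split}
|v'|^2+|w'|^2&=\cE-\frac{1-e^2}{2}(u\cdot n)^2\,,\\
\E\big[|v'|^2+|w'|^2\big]&=\cE-2\kappa(1-e^2)|u|^2\,.
\end{split}
\end{equation}
Since $\cD|v|^2=-2v_1v_2\le|v|^2$, we obtain the energy balance
\begin{equation}\label{energy}
\cA(f,|v|^2)=-2P_{12}(f)-\kappa(1-e^2)I_3(f)\le M_2(f)-\kappa(1-e^2)M_2(f)^{3/2}\,.
\end{equation}

The first lemma expresses that a collision spreads the velocities. Part~(ii) is a soft form of the Povzner inequality in \cite{BGP}.

\begin{lemma}\label{lem1}
There are $\varepsilon_0\in(0,1)$, $m\in(0,1)$, and a sequence $\gamma_k\to0$, all depending only on $d$, such that, for $v\ne w$:
\begin{itemize}
\item[(i)] $\Pb(|v_2'|\ge\varepsilon_0|u|)\ge0.95$ and $\E|v_2'|^m\ge0.9\,|u|^m$;
\item[(ii)] $\E|v'|^k\le\gamma_k(|v|+|w|)^k$ for $k\ge 1$;
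\item[(iii)] the law of $(v_2',\dots,v_d')$ is absolutely continuous in $\R^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $s:=\beta/2\in[1/4,1/2)$. Then $v'=z+r\sigma$, where
\begin{equation*}
z:=v-su\,,\qquad r:=s|u|\ge\frac{|u|}4\,,\qquad\sigma:=\hat u-2(\hat u\cdot n)n\,.
\end{equation*}
Every unit vector $\sigma$ is attained, and polar coordinates about $\hat u$ show that the law of $\sigma$ has a density on $\mathbb{S}^{d-1}$ proportional to $(1-\hat u\cdot\sigma)^{(3-d)/2}$. This proves (iii). These densities are rotations of a single integrable function. Hence there is a function $\omega$, depending only on $d$, such that $\omega(\varepsilon)\to0$ as $\varepsilon\to0$ and
\begin{equation*}
\Pb(|\xi\cdot\sigma-t|\le\varepsilon)\le\omega(\varepsilon)\,,\qquad\xi\in\mathbb{S}^{d-1}\,,\quad t\in\R\,.
\end{equation*}
In particular, $\Pb(|v_2'|\le\varepsilon|u|/4)\le\omega(\varepsilon)$. We obtain (i) by choosing $\varepsilon_0$ with $\omega(4\varepsilon_0)\le0.05$, and then $m$ with $\varepsilon_0^m\ge0.95$.

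Next, $(|z|+r)^2\le\cE$ by \eqref{loss}, while
\begin{equation*}
|z|^2+r^2=(1-s)|v|^2+s|w|^2-s(1-2s)|u|^2\le\tfrac34\,\cE\,.
\end{equation*}
Writing $z=|z|\xi$ with $|\xi|=1$, we deduce that $|v'|^2\le\cE\,(3+(\xi\cdot\sigma)_+)/4$. Thus (ii) holds with $\gamma_k:=\inf_{\varepsilon\in(0,1)}\{(1-\varepsilon/4)^{k/2}+\omega(\varepsilon)\}$.
\end{proof}

\subsection{A moment of small order}

Let $m$ be as in Lemma~\ref{lem1} and define
\begin{equation*}
K:=20^{1/m}\,,\qquad\Gamma:=\{|v_1|\le K|v_2|\}\,,\qquad
\varphi(v):=|v_2|^m\Big[1-\frac1{10\pi}\arctan\frac{v_1}{Kv_2}\Big]\,,
\end{equation*}
with $\varphi(v):=0$ when $v_2=0$. Then $\varphi\in\cV$ and
\begin{equation}\label{phi}
\begin{gathered}
0.95\,|v_2|^m\le\varphi(v)\le1.05\,|v_2|^m\,,\\
\cD\varphi(v)=\frac{|v_2|^m}{10\pi K}\,\frac{K^2v_2^2}{K^2v_2^2+v_1^2}\ge\frac{|v_2|^m}{20\pi K}\mathbf{1}_\Gamma(v)\,.
\end{gathered}
\end{equation}
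For $f\in\cP$, we put $Y(f):=\int\varphi\ \dd f$ and note that
\begin{equation}\label{YM}
Y(f)\le1.05\,M_1(f)^m\,.
\end{equation}
The following estimate, which is the core of the paper, says that $Y$ increases whenever it is small.

\begin{proposition}\label{prop1}
There is $y_0>0$, depending only on $d$, such that
\begin{equation*}
\cA(f,\varphi)\ge\frac{M_{1+m}(f)}{10}\qquad\text{for all } f\in\cP \text{ with } Y(f)\le y_0\,.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $f\ne\delta_0$. We drop $f$ from the notation and set
\begin{equation*}
I:=I_{1+m}\,,\qquad Z:=\int_\Gamma|v_2|^m\dd f\,,\qquad B:=\{|v|\le400M_1\}\,.
\end{equation*}
By \eqref{freq} and H\"older's inequality, $I\ge M_{1+m}\ge M_1^{1+m}$ and $I\ge M_1M_m$. By Lemma~\ref{lem1}~(i) and \eqref{phi}, the gain term satisfies
\begin{equation}\label{gain}
\langle Q^+,\varphi\rangle\ge0.855\,I\,.
\end{equation}

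We estimate the loss term separately outside $B$, outside $\Gamma$, and in $B\cap\Gamma$. If $v\notin B$ and $|w|\le20M_1$, then $|u|^{1+m}\ge0.95^2|v|^{1+m}$. Also, $f(\{|w|\le20M_1\})\ge0.95$ by Markov's inequality. This set of pairs is disjoint from the one obtained by exchanging $v$ and $w$, so that
\begin{equation*}
I\ge2\times0.95^3\int_{B^c}|v|^{1+m}\dd f\ge1.7\int_{B^c}|v|^{1+m}\dd f\,.
\end{equation*}
As $L\le1.0025\,|v|$ in $B^c$, we find
\begin{equation*}
\int_{B^c}L|v_2|^m\dd f\le0.6\,I\,.
\end{equation*}
Outside $\Gamma$ we have $|v_2|^m\le|v|^m/20$, and \eqref{freq} gives
\begin{equation*}
\int_{\Gamma^c}L|v_2|^m\dd f\le\frac{M_{1+m}+M_1M_m}{20}\le0.1\,I\,.
\end{equation*}
Finally, $L\le401M_1$ in $B$. Adding the three contributions and using \eqref{phi}, we obtain
\begin{equation*}
\int L\varphi\ \dd f\le1.05\,(0.7\,I+401M_1Z)\le0.735\,I+422M_1Z\,.
\end{equation*}
Together with \eqref{phi} and \eqref{gain}, this yields
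\begin{equation}\label{key}
\cA(f,\varphi)\ge0.12\,I+\Big(\frac1{20\pi K}-422M_1\Big)Z\,.
\end{equation}

Set $r_0:=1/(8440\pi K)$ and $y_0:=r_0^m/25000$. If $M_1\le r_0$, then the last term in \eqref{key} is non-negative. If $M_1>r_0$ and $Y\le y_0$, then $Z\le y_0/0.95$ and
\begin{equation*}
422M_1Z\le445M_1y_0\le0.02\,M_1^{1+m}\le0.02\,I\,.
\end{equation*}
In both cases $\cA(f,\varphi)\ge I/10\ge M_{1+m}/10$.
\end{proof}

In the rest of this section, $F$ is a non-trivial stationary solution to \eqref{usf}, and $M_k$, $I_k$, $P_{ij}$, $L$, $Q$, and $Q^+$ refer to $F$. Since $\cA(F,\varphi)=0$, Proposition~\ref{prop1} forces $Y(F)>y_0$. Combining this with \eqref{YM} and \eqref{energy}, we get the first bounds
\begin{equation}\label{first}
c\le M_1\le M_2^{1/2}\le\frac{1}{\kappa(1-e^2)}\,.
\end{equation}

\subsection{Moment estimates}

We now compare all moments with $M_1$, uniformly in $e$. The recursion in the second step of the proof follows \cite{Bob,BGP}.

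\begin{proposition}\label{prop2}
For every integer $k\ge1$, there holds $M_1^k\le M_k\le C^kk!\,M_1^k$.
\end{proposition}

\begin{proof}
The lower bound is Jensen's inequality.

\emph{Step 1: all moments are finite.} Fix $p\ge1$. For $R>0$, let
\begin{equation*}
\vartheta(v):=h(|v|^2)\,,\qquad h(r):=r\Big(\frac{r}{1+r/R}\Big)^p\,.
\end{equation*}
Then $h(r)/r$ is non-decreasing and $rh'\le(p+1)h$. Hence $\vartheta\in\cV$ and $|\cD\vartheta|\le(p+1)\vartheta$. Put $\eta:=2\kappa(1-e^2)$, and consider $v\neq w$ with $t:=|w|/|v|\le1$. We have
\begin{equation*}
\vartheta(v')+\vartheta(w')\le(|v'|^2+|w'|^2)\frac{h(\cE)}{\cE}\,,\qquad h(\cE)\le(1+t^2)^{p+1}\vartheta(v)\,.
\end{equation*}
It follows from \eqref{loss} that, for some $C_p$ independent of $R$,
\begin{equation*}
\E\chi_\vartheta\le\Big[(1+t^2)^{p+1}\Big(1-\eta\frac{(1-t)^2}{1+t^2}\Big)-1\Big]\vartheta(v)\le(-\eta+C_pt)\,\vartheta(v)\,.
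\end{equation*}
Since $|v|-|w|\le|u|\le2|v|$, we conclude that
\begin{equation*}
|u|\,\E\chi_\vartheta\le G(v,w):=\big(-\eta|v|+(2C_p+\eta)|w|\big)\vartheta(v)\,.
\end{equation*}
As $G(w,v)\ge0$ for such pairs, the inequality $|u|\,\E\chi_\vartheta\le G(v,w)+G(w,v)$ holds for all pairs, by symmetry. The identity $\cA(F,\vartheta)=0$ now gives
\begin{equation*}
\int|v|\vartheta\ \dd F\le V\int\vartheta\ \dd F\le\frac12\int|v|\vartheta\ \dd F+V(2V)^{2p+2}\,,
\end{equation*}
where $V:=((2C_p+\eta)M_1+p+1)/\eta$. Letting $R\to\infty$ shows that $M_{2p+3}<\infty$.

\emph{Step 2: the recursion.} By Step~1 and Remark~\ref{rem1}, we may take $\vartheta=|v|^k$, $k\ge2$, as a test function. Owing to \eqref{freq} and Lemma~\ref{lem1}~(ii),
\begin{equation*}
M_{k+1}\le\int L|v|^k\dd F\le\gamma_k\sum_{j=0}^{k+1}\binom{k+1}{j}M_jM_{k+1-j}+\frac k2M_k\,.
\end{equation*}
Choose $k_0\ge2$ such that $\gamma_k\le1/4$ for $k\ge k_0$. For such $k$, the terms $j=0$ and $j=k+1$ are absorbed by the left hand side. By \eqref{first}, $kM_k\le C(k+1)M_1M_k$. Therefore
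\begin{equation}\label{rec}
M_{k+1}\le C\sum_{j=1}^{k}\binom{k+1}{j}M_jM_{k+1-j}\,,\qquad k\ge k_0\,.
\end{equation}
H\"older's inequality gives $M_jM_{k+1-j}\le M_1M_k\le M_1M_{k+1}^{k/(k+1)}$ for $1\le j\le k$. Thus \eqref{rec} with $k=k_0$ implies that $M_k\le CM_1^k$ for $k\le k_0+1$. After enlarging $C$, \eqref{rec} is then valid for all $k\ge1$.

The numbers $\mu_k:=M_k/(k!\,M_1^k)$ satisfy $\mu_1=1$ and $\mu_{k+1}\le C\sum_{j=1}^k\mu_j\mu_{k+1-j}$. Comparison with the recursion defining the Catalan numbers yields $\mu_k\le(4C)^{k-1}$.
\end{proof}

\subsection{Absolute continuity and tails}

\begin{proposition}\label{prop3}
The measure $F$ has a density, and $\int\exp(18|v|/\varepsilon_0)F(\dd v)=\infty$.
\end{proposition}

\begin{proof}
Set $q(t,v):=\exp\big(-\int_0^tL(\Phi_s(v))\,\dd s\big)$. For $\zeta\in C_c(\R^d)$, the function
\begin{equation*}
\vartheta(v):=\int_0^\infty q(t,v)\,\zeta(\Phi_t(v))\ \dd t
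\end{equation*}
is bounded and continuous, because $L\ge M_1/2>0$, and it solves $\cD\vartheta=L\vartheta-\zeta$. Hence $\vartheta\in\cV$, and $\cA(F,\vartheta)=0$ reads
\begin{equation}\label{duh}
\int\zeta\ \dd F=\int\Big(\int_0^\infty q(t,v)\,\zeta(\Phi_t(v))\ \dd t\Big)Q^+(\dd v)\,.
\end{equation}
This identity between Radon measures extends to all non-negative Borel functions $\zeta$.

Let $\zeta$ be the indicator function of a Borel set of Lebesgue measure zero. For almost every $(v_2,\dots,v_d)$, we have $v_2\neq0$ and the corresponding section of that set is negligible, so the inner integral in \eqref{duh} vanishes for all $v_1$. By Lemma~\ref{lem1}~(iii), the marginal of $Q^+$ in the variables $(v_2,\dots,v_d)$ is absolutely continuous. Thus $\int\zeta\,\dd F=0$, and $F$ has a density.

For $V>0$, define $W(V):=\int_{\{|v|\ge V\}}L\ \dd F$. If $|v|\ge V$, then \eqref{freq} gives
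\begin{equation*}
\int|u|\mathbf{1}_{\{|u|\ge V/2\}}F(\dd w)\ge L(v)-\frac V2\ge\frac{L(v)}2\,.
\end{equation*}
Consequently, by Lemma~\ref{lem1}~(i),
\begin{equation}\label{t1}
Q^+\big(\{|v_2|\ge\varepsilon_0V/2\}\big)\ge W(V)/4\,.
\end{equation}
We now take $\zeta=L\mathbf{1}_{\{|v|\ge2V\}}$ in \eqref{duh}. If $|v_2|\ge\varepsilon_0V/2$, then the trajectory $t\mapsto\Phi_t(v)$ spends a time at most $8/\varepsilon_0$ in the ball $\{|v|<2V\}$, where $L\le2V+M_1$. For such $v$,
\begin{equation*}
q(t,v)\ge\exp\Big(-\frac{8(2V+M_1)}{\varepsilon_0}\Big)\exp\Big(-\int_0^t\zeta(\Phi_s(v))\ \dd s\Big)\,.
\end{equation*}
Since $\int_0^\infty\zeta(\Phi_s(v))\,\dd s=\infty$, the inner integral in \eqref{duh} is at least the first factor on the right hand side. In view of \eqref{t1},
\begin{equation*}
W(2V)\ge\tfrac14\exp\big(-8(2V+M_1)/\varepsilon_0\big)\,W(V)\,.
\end{equation*}
We iterate this inequality along $V_j:=2^jM_1$, noting that $W(M_1)>0$, and obtain
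\begin{equation*}
W(V_j)\ge\Big(\tfrac14\exp(-8M_1/\varepsilon_0)\Big)^j\exp(-16V_j/\varepsilon_0)\,W(M_1)\,.
\end{equation*}
Therefore $\exp(17V_j/\varepsilon_0)W(V_j)\to\infty$, so that $\int L\exp(17|v|/\varepsilon_0)\,\dd F=\infty$. The claim follows because $L$ grows linearly.
\end{proof}

\subsection{Bagnold's law}

It remains to improve \eqref{first} when $e$ is close to one. The shear preserves entropy, so the entropy produced by collisions must be compensated by the contraction of phase space due to inelasticity. A balance of this type is used in \cite{MM09} to study the elastic limit of self-similar profiles. The form given below requires no regularity of $F$.

We identify $F$ with its density and set, on $\R^d\times\R^d\times\mathbb{S}^{d-1}$,
\begin{equation*}
g:=|u\cdot n|F(v)F(w)\,,\qquad g':=|u\cdot n|F(v')F(w')\,,\qquad u':=v'-w'\,.
\end{equation*}
Integrals involving $g$ or $g'$ are taken with respect to $\dd v\,\dd w\,\dd n$.

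\begin{lemma}\label{lem2}
Let $e\in[1/2,1)$ and $j\in\{1,2\}$. If $\Psi$ is a Borel function with $|\Psi(u)|\le|u|^j$, then
\begin{equation*}
\Big|\int g\,\big[\Psi(u')-\Psi(u)\big]\Big|\le C\sqrt{1-e}\;M_1^{j+1}\,.
\end{equation*}
\end{lemma}

\begin{proof}
For fixed $n$, the map $(v,w)\mapsto(v',w')$ is linear, its determinant has modulus $e$, and $u'\cdot n=-e\,u\cdot n$. Hence $Q^+$ has a density and, for any Borel function $H$ of polynomial growth,
\begin{equation}\label{cov}
\int g'H(u')=e^{-2}\int g\,H(u)\,.
\end{equation}

In the sense of distributions, $v_2\partial_{v_1}F=-Q\in L^1(\R^d)$. Thus $F$ belongs to $W^{1,1}(\R)$ on almost every line parallel to $\mathbf{e}_1$. Integrating along these lines gives $\int h(F)\,Q\,\dd v=0$ for every bounded continuous function $h$. We choose $h(F)=\ln F_k$, where $F_k:=\min\{\max\{F,1/k\},k\}$, and find
\begin{equation*}
\int g\ln R_k=0\,,\qquad R_k:=\frac{F_k(v')F_k(w')}{F_k(v)F_k(w)}\,.
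\end{equation*}
Since $\sqrt R\ge1+\frac12\ln R$, it follows that $\int g\sqrt{R_k}\ge\int g=I_1$.

To let $k\to\infty$, observe that $F_k(v')/F_k(v)\le\max\{1,F(v')/F(v)\}$ when $F(v)>0$, and similarly for $w$. By the inequality between the arithmetic and geometric means,
\begin{equation*}
g\sqrt{R_k}\le|u\cdot n|\,\big[F(v)F(w)+F(v')F(w)+F(v)F(w')\big]\,.
\end{equation*}
The right hand side is integrable. Indeed, for fixed $(w,n)$, the affine map $v\mapsto v'$ has determinant $1-\beta>0$ and $(v'-w)\cdot n=(1-\beta)\,u\cdot n$, so the second term has integral $I_1/(1-\beta)^2$. The third term is symmetric to it. Dominated convergence gives $\int\sqrt{gg'}\ge I_1$, and then \eqref{cov} yields
\begin{equation}\label{hell}
\int\big(\sqrt g-\sqrt{g'}\big)^2\le(e^{-2}-1)I_1\le C(1-e)M_1\,.
\end{equation}

Using \eqref{cov} again, we write
\begin{equation*}
\int g\,\big[\Psi(u')-\Psi(u)\big]=\int(g-g')\Psi(u')+(e^{-2}-1)\int g\,\Psi(u)\,.
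\end{equation*}
By Proposition~\ref{prop2}, the last term has modulus at most $C(1-e)M_1^{j+1}$. For the other one, we use the Cauchy--Schwarz inequality, \eqref{cov}, \eqref{hell}, and $|u'|\le|u|$ to obtain
\begin{equation*}
\Big|\int(g-g')\Psi(u')\Big|^2\le C(1-e)M_1\int(g+g')\Psi(u')^2\le C(1-e)M_1I_{2j+1}\,.
\end{equation*}
As $I_{2j+1}\le CM_1^{2j+1}$ by Proposition~\ref{prop2}, the lemma follows.
\end{proof}

\begin{proposition}\label{prop4}
There holds $c\le\sqrt{1-e}\,M_1\le C$.
\end{proposition}

\begin{proof}
For $e\le1/2$ this is \eqref{first}, so we assume that $e>1/2$.

\emph{Lower bound.} Since $\cD(v_2^2)=0$, the identity $\cA(F,v_2^2)=0$, Lemma~\ref{lem1}~(i), \eqref{freq}, and Proposition~\ref{prop2} give
\begin{equation*}
cM_1^3\le\langle Q^+,v_2^2\rangle=\int Lv_2^2\ \dd F\le P_{22}^{1/2}\Big(\int L^2|v|^2\dd F\Big)^{1/2}\le CP_{22}^{1/2}M_1^2\,.
\end{equation*}
Thus $P_{22}\ge cM_1^2$. Next, $\cD(v_1v_2)=-v_2^2$, and conservation of momentum implies that $\chi_{v_1v_2}=(u_1'u_2'-u_1u_2)/2$. Hence, by Lemma~\ref{lem2},
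\begin{equation*}
P_{22}=\langle Q,v_1v_2\rangle=\frac14\int g\,[u_1'u_2'-u_1u_2]\le C\sqrt{1-e}\;M_1^3\,.
\end{equation*}
Comparing the two estimates, we get $\sqrt{1-e}\,M_1\ge c$.

\emph{Upper bound.} By homogeneity and orthogonal invariance, there are real numbers $A$ and $B$, depending only on $d$ and $e$, such that
\begin{equation*}
\E\Big[\frac{u'\otimes u'}{|u'|}\Big]=A|u|\,\mathrm{Id}+B\,\frac{u\otimes u}{|u|}\,.
\end{equation*}
Taking the trace gives $dA+B\le1$. If $\xi$ is a unit vector orthogonal to $u$, then $u'\cdot\xi=-(1+e)(u\cdot n)(n\cdot\xi)$, whence
\begin{equation*}
A=\frac1{|u|}\,\E\Big[\frac{(u'\cdot\xi)^2}{|u'|}\Big]\ge\int|n_1|^3n_2^2\ \dd n\,.
\end{equation*}
Therefore $1-B\ge c$. For $\Psi(u):=u_1u_2/|u|$, we have $\int g\,\Psi(u)=2P_{12}$, since $F$ has zero mean, and $\int g\,\Psi(u')=2BP_{12}$. Lemma~\ref{lem2} then shows that $|P_{12}|\le C\sqrt{1-e}\,M_1^2$. On the other hand, by \eqref{energy},
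\begin{equation}\label{stress}
-2P_{12}=\kappa(1-e^2)I_3\ge\kappa(1-e)M_1^3\,.
\end{equation}
Hence $\sqrt{1-e}\,M_1\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}~(b)]
By Propositions~\ref{prop2} and~\ref{prop4}, $M_2$ is comparable to $(1-e)^{-1}$ and $I_3$ is comparable to $(1-e)^{-3/2}$. Together with the identity in \eqref{stress}, this proves \eqref{bagnold}. The same propositions give $M_k\le C^kk!\,(1-e)^{-k/2}$ for $k\ge1$, and summing the exponential series yields the first statement in \eqref{tails}. The remaining claims are contained in Proposition~\ref{prop3}.
\end{proof}

\section{Approximation}\label{sec3}

In this section $e\in[0,1)$ is fixed. We choose a centred isotropic Gaussian probability measure $S$ whose variance is so large that
\begin{equation}\label{source}
Y(S)>y_0\,.
\end{equation}
This is possible because $\varphi$ is homogeneous of degree $m$ and positive almost everywhere. For $\delta\in(0,1)$, we add a source and an efflux to \eqref{usf1} and consider
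\begin{equation}\label{approx}
-v_2\partial_{v_1}F=Q(F)+\delta S-\delta F\,.
\end{equation}
We also set $V:=4/(\kappa(1-e^2))$ and $E_0:=2V^2+M_2(S)$. A measure is called even if it is invariant under $v\mapsto-v$.

\begin{proposition}\label{prop5}
For each $\delta\in(0,1)$, there is an even measure $F_\delta\in\cP$ which solves \eqref{approx}, in the sense that
\begin{equation}\label{weakd}
\cA(F_\delta,\vartheta)=\delta\int\vartheta\ \dd F_\delta-\delta\int\vartheta\ \dd S\,,\qquad\vartheta\in\cV\,,
\end{equation}
and which satisfies $M_3(F_\delta)\le VE_0$ and $Y(F_\delta)>y_0$.
\end{proposition}

\subsection{An invariant set}

Let $N\ge\max\{V,2\}$ and $|u|_N:=\min\{|u|,N\}$. We define a truncated collision operator by
\begin{equation*}
\langle Q_N(f),\vartheta\rangle:=\iint|u|_N\,\E[\vartheta(v')-\vartheta(v)]\,f(\dd v)f(\dd w)\,.
\end{equation*}
If $f$ is a probability measure, then $Nf+Q_N(f)$ is a non-negative measure with mass $N$. Thus
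\begin{equation*}
\mathcal{T}f:=\int_0^\infty\exp(-(N+\delta)t)\,(\Phi_t)_\#\big[Nf+Q_N(f)+\delta S\big]\ \dd t
\end{equation*}
is a probability measure. The map $\mathcal{T}$ is one step of a semi-implicit time discretisation of the truncated evolution equation. Using it in place of the semi-flow spares us a Cauchy theory. Let $\mathcal{Z}$ be the set of even probability measures $f$ with $M_2(f)\le E_0$. It is non-empty, convex, and compact for the narrow topology.

\begin{lemma}\label{lem3}
The map $\mathcal{T}$ has a fixed point $F_{\delta,N}\in\mathcal{Z}$. Moreover, for all $\vartheta\in\cV$,
\begin{equation}\label{weakN}
\int\cD\vartheta\ \dd F_{\delta,N}+\langle Q_N(F_{\delta,N}),\vartheta\rangle=\delta\int\vartheta\ \dd F_{\delta,N}-\delta\int\vartheta\ \dd S\,,
\end{equation}
and
\begin{equation}\label{third}
\int\min\{|v|,N\}\,|v|^2F_{\delta,N}(\dd v)\le VE_0\,.
\end{equation}
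\end{lemma}

\begin{proof}
Let $f\in\mathcal{Z}$. Clearly $\mathcal{T}f$ is even. Since $f$ is even and $\max\{|v-w|,|v+w|\}\ge|v|$, it follows from \eqref{loss} that
\begin{equation}\label{dissN}
\begin{split}
\langle Q_N(f),|v|^2\rangle&=-\frac4V\iint|u|_N|u|^2f(\dd v)f(\dd w)\\
&\le-\frac2V\int\min\{|v|,N\}\,|v|^2f(\dd v)\le-2M_2(f)+2V^2\,.
\end{split}
\end{equation}
Also $|\Phi_t(v)|^2\le\exp(t)|v|^2$ for $t\ge 0$, because $\cD|v|^2\le|v|^2$. Consequently,
\begin{equation*}
M_2(\mathcal{T}f)\le\frac{(N-2)M_2(f)+2V^2+\delta M_2(S)}{N+\delta-1}\le E_0\,,
\end{equation*}
so that $\mathcal{T}(\mathcal{Z})\subset\mathcal{Z}$.

If $\vartheta$ is bounded and continuous, then so are the function $\int_0^\infty\exp(-(N+\delta)t)\,\vartheta\circ\Phi_t\,\dd t$ and the function $(v,w)\mapsto|u|_N\E[\vartheta(v')-\vartheta(v)]$. Hence $\mathcal{T}$ is narrowly continuous, and the Schauder--Tychonov theorem provides a fixed point.

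For $\vartheta\in\cV$ and $f\in\mathcal{Z}$, an integration by parts in $t$ gives
\begin{equation*}
\int\big[(N+\delta)\vartheta-\cD\vartheta\big]\,\dd(\mathcal{T}f)=\big\langle Nf+Q_N(f)+\delta S,\vartheta\big\rangle\,,
\end{equation*}
which is \eqref{weakN} at a fixed point. Finally, \eqref{weakN} with $\vartheta=|v|^2$ shows that
\begin{equation*}
-\langle Q_N(F_{\delta,N}),|v|^2\rangle\le M_2(F_{\delta,N})+M_2(S)\le2E_0\,,
\end{equation*}
and \eqref{third} follows from the first inequality in \eqref{dissN}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop5}}

Along a sequence $N\to\infty$, the measures $F_{\delta,N}$ converge narrowly to some $F_\delta\in\mathcal{Z}$. By \eqref{third} and lower semicontinuity, $M_3(F_\delta)\le VE_0$. As $F_\delta$ is even, it belongs to $\cP$.

Let $\vartheta\in\cV$ have compact support. The functions $|u|_N\E[\vartheta(v')-\vartheta(v)]$ converge locally uniformly to a continuous limit and are bounded by $2\|\vartheta\|_\infty(|v|+|w|)$. Since the second moments are bounded, we may pass to the limit in \eqref{weakN}. This gives \eqref{weakd} for such $\vartheta$, and then for all $\vartheta\in\cV$ by Remark~\ref{rem1}.

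Assume for contradiction that $Y(F_\delta)\le y_0$. By Proposition~\ref{prop1}, \eqref{weakd}, and \eqref{source},
\begin{equation*}
0\le\cA(F_\delta,\varphi)=\delta\big(Y(F_\delta)-Y(S)\big)<0\,,
\end{equation*}
which is impossible. Hence $Y(F_\delta)>y_0$.\qed

\section{Existence}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm1}~(a)]
The bounds in Proposition~\ref{prop5} do not depend on $\delta$. Thus there is a sequence $\delta_j\to0$ such that $F_{\delta_j}$ converges narrowly to an even measure $F\in\cP$. Integrals of continuous functions with at most quadratic growth converge as well, thanks to the bound on the third moments. We may therefore pass to the limit in \eqref{weakd} when $\vartheta\in\cV$ has compact support. By Remark~\ref{rem1}, $\cA(F,\vartheta)=0$ for all $\vartheta\in\cV$. Finally,
\begin{equation*}
Y(F)=\lim_{j\to\infty}Y(F_{\delta_j})\ge y_0>0=Y(\delta_0)\,,
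\end{equation*}
so that $F$ is a non-trivial stationary solution to \eqref{usf}.
\end{proof}

\section{Absence of cooling}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}~(c)]
Put $y(t):=Y(f(t))$. The integrands in $\cA(\cdot,\varphi)$ are continuous and grow at most like a power $1+m<3$. Since $f$ is narrowly continuous with locally bounded third moment, $y$ belongs to $C^1([0,\infty))$ and $y'(t)=\cA(f(t),\varphi)$. By Proposition~\ref{prop1}, Jensen's inequality, and \eqref{YM},
\begin{equation}\label{ode}
y'(t)\ge\frac{M_{1+m}(f(t))}{10}\ge c\,y(t)^{1+1/m}\qquad\text{whenever } y(t)\le y_0\,.
\end{equation}
If $y(0)=0$, then the first inequality in \eqref{ode} shows that $y'(0)>0$, because $f(0)\ne\delta_0$. In all cases, $y$ is positive for small positive times. The second inequality then implies that $y(t_1)\ge y_0$ for some finite $t_1$, and that $y(t)\ge y_0$ for all $t\ge t_1$. By \eqref{YM},
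\begin{equation*}
M_2(f(t))\ge M_1(f(t))^2\ge(y_0/1.05)^{2/m}\,,\qquad t\ge t_1\,.
\end{equation*}

For the upper bound, \eqref{energy} gives, for almost every $t>0$,
\begin{equation*}
\frac{\dd}{\dd t}M_2(f(t))\le M_2(f(t))-\kappa(1-e^2)M_2(f(t))^{3/2}\,.
\end{equation*}
Therefore $\limsup_{t\to\infty}M_2(f(t))\le(\kappa(1-e^2))^{-2}$, and the proof is complete.
\end{proof}

\end{document}
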